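\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumerate}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Ground States That Form No Macroscopic Object]{Ground States of Lennard-Jones Type Potentials Need Not Form a Macroscopic Object}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a continuous radial pair potential in $\R^d$, $d\ge2$, with a strongly repulsive core and a strictly negative tail that is $O(r^{-p})$ for some $p>d$, and for any $\eps>0$, we prove that the potential can be changed on a compact interval of distances so that it remains continuous and stable, while every $N$-particle ground state has diameter at least $cN^{2/d-\eps}$. The ground state energy then differs from its bulk term by only $O(N^\eps)$, and the ground states lose all their mass when rescaled by $N^{-1/d}$. Thus the problem of the formation of a macroscopic object has a negative answer in this class of potentials, whichever core and tail are prescribed. In the plane, the exponent in the elementary linear upper bound for the diameter is best possible.
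\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge2$ and let $V:(0,\infty)\to\R$ be a pair potential. The \emph{energy} of a finite set $X\subset\R^d$ and the \emph{minimal $N$-point energy} are
\begin{equation}
E_V(X):=\sum_{x\in X}\sum_{y\in X\setminus\{x\}}V(|x-y|),\qquad
\E_V(N):=\inf\{E_V(X)\colon |X|=N\},
\end{equation}
where $|X|$ is the number of points of $X$. A set attaining the infimum is an \emph{$N$-point ground state}. We write $B(z,R)$ for the closed ball of radius $R$ about $z$, and we call a set \emph{$r$-separated} if its points are at mutual distances at least $r$.

We say that $V$ is of \emph{Lennard-Jones type} if it is continuous and, for some $p>d$ and $C>0$,
\begin{equation}\label{LJ}
\lim_{r\to0^+}r^dV(r)=\infty,\qquad -Cr^{-p}\le V(r)<0\quad\text{for all large }r.
\end{equation}
The basic example, for $d\le5$, is $r^{-12}-2r^{-6}$. For such potentials ground states exist for every $N$, the sequence $\E_V(N)$ is subadditive, and $V$ is \emph{stable}, meaning that
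\begin{equation}
e_V:=\lim_{N\to\infty}\frac{\E_V(N)}{N}=\inf_{N\ge1}\frac{\E_V(N)}{N}
\end{equation}
is finite (see \cite[Sections 1.2 and 1.3]{BL}).

Before asking whether ground states $X_N^*$ crystallize, one may ask whether they occupy a volume proportional to $N$. Blanc and Lewin \cite[Section 1.4]{BL} say that a \emph{macroscopic object} forms if, after translations, a subsequence of the measures
\begin{equation}\label{MN}
\mathrm M_N:=\frac1N\sum_{x\in X_N^*}\delta_{N^{-1/d}x}
\end{equation}
converges weak-star to a compactly supported probability measure with bounded density. They pose the problem of finding conditions on $V$ under which this happens. Ca\~nizo and Ramos-Lora \cite[Section 3, Question MO]{CR} ask only for a nonzero limit.

If $V$ vanishes or is positive at large distances, the particles may simply split into small clusters. With an attractive tail one expects the opposite. Any two pieces gain energy when brought together, so exposed surface ought to be costly. This suggests that $\E_V(N)-e_VN$ has order $N^{1-1/d}$ and that $\diam X_N^*$ has order $N^{1/d}$. To our knowledge, it has been neither proved nor disproved that \eqref{LJ} forces this behavior.

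Our main result, Theorem~\ref{main}, shows that it does not. Every potential of Lennard-Jones type can be altered on a compact interval so that the measures \eqref{MN} tend to zero for every choice of ground states, and the diameter grows with almost twice the expected exponent. As consequences, we determine the worst possible exponent for the diameter in the plane (Corollary~\ref{plane}), and we obtain potentials with a van der Waals tail whose ground states have density zero (Corollary~\ref{nocrystal}).

\section{Main Results}

We begin with two energy estimates. The first says that the surface energy almost vanishes. The second says that a set of low energy is very sparse.

\begin{theorem}\label{energy}
Let $d\ge2$, let $W$ be of Lennard-Jones type, and let $\eps>0$. There are a potential $V$ of Lennard-Jones type, equal to $W$ outside a compact subinterval of $(0,\infty)$, and constants $C,r_0>0$ such that
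\begin{equation}\label{surface}
0\le\E_V(N)-e_VN\le CN^{\eps}\qquad(N\ge1),
\end{equation}
and such that every finite set $X\subset\R^d$ satisfies
\begin{equation}\label{sparse}
|X\cap B(z,R)|^2\le CR^{d+\eps}\bigl(1+E_V(X)-e_V|X|\bigr)\qquad(z\in\R^d,\ R\ge1).
\end{equation}
All ground states of $V$ are $r_0$-separated.
\end{theorem}

Applying both estimates to a ground state gives the main result.

\begin{theorem}\label{main}
Let $d\ge2$, let $W$ be of Lennard-Jones type, and let $\eps>0$. There are a potential $V$ of Lennard-Jones type, equal to $W$ outside a compact subinterval of $(0,\infty)$, and a constant $c>0$ such that every $N$-point ground state $X_N^*$ of $V$ satisfies
\begin{equation}\label{diam}
\diam X_N^*\ge cN^{2/d-\eps}\qquad(N\ge2).
\end{equation}
Moreover, for each $L\ge1$ there is a constant $C_L$ such that
\begin{equation}\label{vanish}
\sup_{z\in\R^d}\mathrm M_N(B(z,L))\le C_LN^{-1/2+\eps}.
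\end{equation}
In particular, if $\eps<1/2$, then $\mathrm M_N\to0$ weak-star for every sequence of ground states, and no macroscopic object forms.
\end{theorem}

Thus in $\R^3$ there is a stable continuous potential, equal to $r^{-12}-2r^{-6}$ for all small and all large $r$, whose ground states have diameter at least $cN^{0.66}$.

There is a well-known bound in the other direction (cf.\ \cite{B,CP}). Suppose that $V$ is strictly increasing on $[R_V,\infty)$. The projection of a ground state onto a line has no gap longer than $R_V$, since otherwise sliding the two sides slightly toward each other would lower the energy. Hence $\diam X_N^*\le R_VN$. Together with \eqref{diam}, this gives the following.

\begin{corollary}\label{plane}
Let $d=2$. For every $\eps>0$ there is a continuous potential, equal to $r^{-12}-2r^{-6}$ outside a compact subinterval of $(0,\infty)$, all of whose ground states satisfy
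$$cN^{1-\eps}\le\diam X_N^*\le CN\qquad(N\ge2).$$
\end{corollary}

The ground states are also sparse at the microscopic scale, uniformly in $N$. By a \emph{periodic set} we mean a nonempty finite union of cosets of a lattice of full rank.

\begin{corollary}\label{nocrystal}
Let $V$ be as in Theorem~\ref{energy}, with $\eps$ sufficiently small. There are $C,\gamma>0$ such that every ground state $X$, of any cardinality, satisfies
\begin{equation}\label{zero}
|X\cap B(z,R)|\le CR^{d-\gamma}\qquad(z\in\R^d,\ R\ge1).
\end{equation}
In particular, no local limit of ground states is periodic. Furthermore, every periodic set has energy per particle strictly greater than $e_V$.
\end{corollary}

The construction works as follows. The modified potential assembles the particles into a rigid fractal of dimension slightly above $d/2$. This is just enough to ensure that two large blocks of the fractal cannot pass through each other without colliding, however they are rotated. The blocks are also rough at every scale, so two blocks that do not collide come close in very few places. Consequently, the attraction gained by packing pieces together is smaller than the cost of cutting the pieces out. Each particle records its place in the fractal through its distances to its neighbors, and this allows a finite-range term to balance the attraction inside a single block exactly.

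We stress that $V$ is only shown to be continuous, and that it has infinitely many wells. Our results do not decide the problem for the unmodified Lennard-Jones potential, or within the class of smooth potentials. They show that a positive answer must use more than continuity, stability, and the form of the core and the tail.

We close with some related work. Crystallization is known for the Lennard-Jones potential on the line \cite{GR} and for sticky disks in the plane \cite{HeR}; see also \cite{T}. Au Yeung, Friesecke and Schmidt \cite{AFS} proved that a macroscopic object forms for a class of short-range planar potentials. For Lennard-Jones clusters in $\R^3$, uniform separation was proved by Xue \cite{X} and improved by Blanc \cite{B}, who also gave a linear bound for the diameter; see \cite{L} for recent work on such bounds. Ca\~nizo and Patacchini \cite{CP} showed that the diameter tends to infinity for a class of strictly stable potentials.

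Interactions with prescribed or nonperiodic ground states are studied in \cite{HaR,CK,EM}. Fractal minimizers have been found for mean-field energies \cite{CS} and in continuum models of interfaces \cite{SB}. These works do not concern the growth of free clusters held together by an attractive tail.

\section{Proofs}

Fix $W$ and its exponent $p$ from \eqref{LJ}. In proving Theorem~\ref{energy} we may assume that $\eps<\min\{1,p-d\}$. We put
$$\chi:=\max\{-W,0\},\qquad\kappa:=5d^2,\qquad\Lambda:=5\kappa.$$
The function $\chi$ vanishes near $0$, is uniformly continuous, and is $O((1+r)^{-p})$. A subset of $\Z^d$ is called \emph{connected} if any two of its points are joined within it by a chain with steps of length at most $d$.

We first construct the set $D$ of digits that generates the fractal. The independent exponential radii used to roughen it are a device of Miller, Peng and Xu \cite{MPX}.

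\begin{lemma}\label{digits}
There are integers $\lambda\ge w\ge2$, numbers $\nu,\theta\ge1$ with $2\nu\theta\le w^d$, and connected sets $D_0\subset D\subset\Z^d\cap B(0,\kappa\lambda/2)$ with the following properties, where
$$Q:=\{0,\dots,w-1\}^d,\qquad\mu:=\tfrac12\lambda^{(d+\eps)/2}.$$
\begin{enumerate}[\rm(a)]
\item We have $0\in D_0$, $D_0+Q\subset D$, $w^d|D|\le\mu$, and $\lambda^d\le\mu^2$.
\item If $g$ is an isometry of $\R^d$ with $|g(0)|\le d\lambda$, then $\dist(D_0,gD_0)\le d$.
\item Each coset of $\lambda\Z^d$ contains $a+q$ for at most $\theta$ pairs $(a,q)\in D_0\times Q$.
\item If $v\in\Z^d\setminus\{0\}$, then $|a-a'-\lambda v|\le\Lambda$ for at most $\lambda^\eps$ pairs $(a,a')\in D^2$.
\item If $g$ is an isometry with $\dist(D,gD)>d-1$, then $|a-g(a')|\le\Lambda+1$ for at most $\nu$ pairs $(a,a')\in D^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $\lambda$ large. In this proof the implied constants depend only on $d$. Set
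$$w:=\lfloor e^{\sqrt{\log\lambda}}\rfloor,\qquad m:=\lceil\log^2\lambda\rceil,\qquad L:=\lceil\lambda^{(d-2)/(2d-2)}\rceil,\qquad\ell:=\frac{\lambda}{4d^2L}.$$
Then $w=\lambda^{o(1)}$, $w=o(\ell)$, and every fixed power of $m$ is $o(w)$.

For an orthonormal basis $u_1,\dots,u_d$, write $t_i(x):=\langle x,u_i\rangle/\ell$. We choose the basis so that, for some $c_d>0$ depending only on $d$,
\begin{equation}\label{basis}
\dist(t_i(\lambda v),\Z)\ge c_d\qquad(1\le i\le d,\ v\in\Z^d,\ 0<|v|\le\kappa+1).
\end{equation}
A uniformly random basis does this with positive probability if $c_d$ is small. Indeed, $\langle v,u_i\rangle/|v|$ has a fixed density on $[-1,1]$, and for $T\ge1$ the set of $s\in[-1,1]$ with $\dist(Ts,\Z)<c_d$ has measure $O(c_d)$.

Let $\Gamma_1$ be the grid of segments consisting of those $x$ with $\max_i|t_i(x)|\le8d^3L$ for which at least $d-1$ of the $t_i(x)$ are integers. Let $\Gamma_2$ be the surface of a cube given by $\max_i|t_i(x)|=d$; its diameter is at most $\lambda/2$. The union $\Gamma:=\Gamma_1\cup\Gamma_2$ is a continuum in $B(0,2d^{3/2}\lambda)$ containing $0$. Define
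$$D_0:=\{a\in\Z^d\colon\dist(a,\Gamma)\le\sqrt d/2\},\qquad D:=\Z^d\cap\bigcup_{x\in D_0+Q}B(x,d+\xi_x),$$
where the numbers $\xi_x\in[0,m]$ will be chosen below. Both sets are connected, and $D$ lies within distance $O(w)$ of $\Gamma$. Since $|D_0|=O(L^{d-1}\lambda+\ell^{d-1})=O(\lambda^{d/2})$, we obtain (a).

If $|g(0)|\le d\lambda$, then the cube bounded by $g\Gamma_2$ contains $B(g(0),d\ell)$, and hence a vertex of $\Gamma_1$. It is too small to contain all of $\Gamma_1$. Therefore $g\Gamma_2$ meets $\Gamma_1$, which proves (b).

In (c) the sum $a+q$ can take only $O(1)$ values. Each value confines $a$ to a cube of side $w$, which contains $O(w^{d-1})$ points of $D_0$. So we may take $\theta=O(w^{d-1})$.

In (d) we may assume that $|v|\le\kappa+1$. A pair $(a,a')$ as in (d) lies within $O(w)$ of a pair $x,x'\in\Gamma$ with $x-x'=\lambda v+O(w)$. By \eqref{basis}, the numbers $t_i(x)$ and $t_i(x')$ are never both integers. The points $x,x'$ are not both in $\Gamma_2$, so one of them has $d-1$ integer coordinates, and the remaining coordinate is an integer for the other. Thus each $t_i(x)$ is within $O(w/\ell)$ of $\Z\cup(\Z+t_i(\lambda v))$. Moreover, one of $x,x'$ has all its coordinates $O(1)$: if $d\ge3$, one of them lies in $\Gamma_2$, and if $d=2$, then $L=1$. It follows that $a$ lies in one of $O(1)$ balls of radius $O(w)$. There are therefore $O(w^d)$ pairs, and (d) follows.

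To obtain (e), let the $\xi_x$ be independent exponential variables of mean one. With probability tending to one, they are all at most $m$. Put $\Delta:=\Lambda+2d+3$. For any fixed numbers $c_x$, indexed by a subset of $D_0+Q$, we have
\begin{equation}\label{expo}
\mathbb P\bigl(\text{more than $m$ of the }c_x-\xi_x\text{ are within $\Delta$ of their minimum}\bigr)\le(1-e^{-\Delta})^m.
\end{equation}
To see this, condition on the $(m+1)$st smallest value $t$ and on the $m$ indices that give smaller values. By lack of memory, these values lie below $t-\Delta$ independently, each with probability at least $e^{-\Delta}$.

For an isometry $g$ and $x,y\in D_0+Q$, let
$$f_g(x,y):=|x-g(y)|-\xi_x-\xi_y.$$
Call $(x,y)$ \emph{critical for $g$} if $f_g(x,y)\le\min f_g+\Delta$. Using binary digits, choose $O(\log\lambda)$ subsets $I$ of $D_0+Q$ such that the products $I\times I^c$ cover all pairs with $x\ne y$. Condition on the variables indexed by $I^c$, and apply \eqref{expo} with $c_x=\min_{y\in I^c}(|x-g(y)|-\xi_y)$ for $x\in I$. Outside an event of probability at most $(1-e^{-\Delta})^m$, at most $m$ points $x$ occur in critical pairs in $I\times I^c$. The same holds for the points $y$. It also holds for the critical pairs with $x=y$, on taking $c_x=|x-g(x)|/2$.

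Take a family of $\lambda^{O(1)}$ isometries such that every isometry $g$ with $|g(0)|\le2\kappa\lambda$ differs by at most $1$ on $B(0,\kappa\lambda)$ from some member $g'$. By the union bound, we can fix the $\xi_x\in[0,m]$ so that every member has $O(m^3)$ critical pairs.

Now let $g$ be as in (e). We may assume that $|g(0)|\le2\kappa\lambda$, since otherwise there are no pairs to count. Suppose that $f_g(x,y)\le0$, and pick $z\in B(x,\xi_x)\cap B(g(y),\xi_y)$. There are $a,a'\in\Z^d$ with $|g(a')-z|\le\sqrt d/2$ and $|a-g(a')|\le\sqrt d/2\le d-1$. Both belong to $D$, a contradiction. Hence $f_g>0$, and so $f_{g'}>-1$. A pair $(a,a')$ counted in (e) lies within distance $d+m$, in each component, of a pair $(x,y)$ with $f_{g'}(x,y)\le\Lambda+2d+2$. Such a pair $(x,y)$ is critical for $g'$. Thus (e) holds with $\nu=O(m^{2d+3})$, and $2\nu\theta\le w^d$ for large $\lambda$.
\end{proof}

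We fix the objects of Lemma~\ref{digits}. From now on $C$ denotes constants that may depend on $d$, $W$, $\eps$ and the objects already fixed, but not on $k$, $N$, $R$ or $X$. For $k\ge0$ define the Minkowski sums
$$G_k:=\sum_{0\le j<k}\lambda^jD,\qquad S_k:=\sum_{0\le j<k}\lambda^jD_0,\qquad T_k:=\sum_{0\le j<k}\lambda^jQ,$$
all equal to $\{0\}$ when $k=0$. We regard $G_k$ as a block of level $k$ and $S_k$ as its skeleton. We have $S_k+T_k\subset G_k\subset B(0,\kappa\lambda^k)$, and $T_k$ consists of $w^{dk}$ points of $[0,\lambda^k)^d$.

For every isometry $g$,
\begin{equation}\label{cross}
|g(0)|\le d\lambda^k\quad\Longrightarrow\quad\dist(S_k,gS_k)\le d.
\end{equation}
This is clear for $k=0$. For $k\ge1$, property (b), applied to $z\mapsto\lambda^{1-k}g(\lambda^{k-1}z)$, gives $a,a'\in D_0$ with $|\lambda^{k-1}a-g(\lambda^{k-1}a')|\le d\lambda^{k-1}$. We then apply the case $k-1$ to $z\mapsto g(\lambda^{k-1}a'+z)-\lambda^{k-1}a$. (Such inductions are standard for intersections of Cantor sets; cf.\ \cite{MY}.)

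By \eqref{cross} and induction, $\lambda^kP+S_k$ and $\lambda^kP+G_k$ are connected whenever $P\subset\Z^d$ is connected. Also, the balls of radius $d$ about the points of $S_k-S_k$ cover $B(0,d\lambda^k)$, so
\begin{equation}\label{size}
\lambda^k\le\lambda^{kd/2}\le|S_k|\le|G_k|\le|D|^k.
\end{equation}
Applying (c) to one digit after another gives
\begin{equation}\label{thin}
|\{(s,t)\in S_k\times T_k\colon s+t\in v+\lambda^k\Z^d\}|\le\theta^k\qquad(v\in\Z^d).
\end{equation}

Let $\Omega$ be the set of sequences $\omega=(F_k)_{k\ge0}$ of subsets of $\Z^d$ such that each $F_k$ lies in a single coset of $\lambda^k\Z^d$ and
$$0\in F_0,\qquad F_k=F_{k+1}+\lambda^kD\quad(k\ge0).$$
One such sequence is $F_k=\lambda^k\bigcup_jG_j$. The set $\Omega$ is closed in the Cantor space $\prod_k\{0,1\}^{\Z^d}$. Since $F_0=F_k+G_k$, we have
\begin{equation}\label{growth}
|F_0\cap B(z,\Lambda\lambda^k)|\le C|D|^k\qquad(z\in\R^d).
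\end{equation}
For $v\in F_0$, the translate $\omega-v:=(F_k-v)_{k\ge0}$ belongs to $\Omega$. These translates are distinct, because a period of $\omega$ would lie in every $\lambda^k\Z^d$.

We shall make $\omega$ readable from interparticle distances by means of the next lemma. It is a variant of theorems of Boutin and Kemper \cite{BK} and of Gkioulekas, Gortler, Theran and Zickler \cite{GGTZ}. We give a proof because the same distance may here be used several times. The proof uses the classical arguments of Frobenius on determinant preservers and of Whitney on line graphs.

\begin{lemma}\label{rigid}
Let $P\subset\R^d$ be a set whose points have jointly algebraically independent coordinates over $\mathbb Q$. Let $Z\subset\R^d$ be finite with $|Z|\ge d+3$, and suppose that every distance in $Z$ occurs in $P$. Then there is exactly one distance-preserving map from $Z$ into $P$.
\end{lemma}

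\begin{proof}
We may assume that $P=\{p_1,\dots,p_M\}$ is finite. Distinct pairs in $P$ have distinct lengths, so each pair $e$ in $Z$ determines a pair $f(e)\subset\{1,\dots,M\}$ with the same length.

Take distinct $z_0,\dots,z_{d+1}\in Z$. For a complex symmetric $M\times M$ matrix $Y$, put $q_{aa}:=0$ and $q_{ab}:=Y_{ii}+Y_{jj}-2Y_{ij}$, where $\{i,j\}=f(\{z_a,z_b\})$. Let
$$\Phi(Y):=(q_{0a}+q_{0b}-q_{ab})_{1\le a,b\le d+1}.$$
If $Y$ is the Gram matrix of $P$, then $\Phi(Y)$ is twice the Gram matrix of the vectors $z_a-z_0$, and so is singular. By algebraic independence, $\det\Phi(Y)=0$ for every $Y$ of rank at most $d$.

On the other hand, $\det\Phi(I)\ne0$, since then $q_{ab}=2$ for all $a\ne b$. The restriction of $\det\Phi$ to diagonal matrices is thus a nonzero form of degree $d+1$. It is therefore nonzero at some diagonal matrix of rank at most $d+1$. Hence $\det\Phi(UU^T)\ne0$ for a dense set of complex $M\times(d+1)$ matrices $U$.

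For such a $U$, consider the linear map $\Psi(Y):=\Phi(UYU^T)$ on symmetric matrices of order $d+1$. It takes singular matrices to singular matrices. As the symmetric determinant is irreducible, $\det\Psi(Y)=c\det Y$ with $c\ne0$. The formula
$$\rank Y=\max_{Y'}\deg_t\det(Y'+tY)$$
shows first that $\Psi$ is injective, hence bijective, and then that it preserves rank. Taking $Y=\operatorname{diag}(1,0,\dots,0)$ and using density, we get $\rank\Phi(uu^T)\le1$ for all $u\in\mathbb C^M$.

At the matrix $uu^T$ we have $q_{ab}=l_{ab}^2$, where $l_{ab}=u_i-u_j$. The leading $2\times2$ minor of $\Phi(uu^T)$ is, up to sign, the product of the four forms $l_{01}\pm l_{02}\pm l_{12}$. One of these forms vanishes identically, so the three corresponding pairs form a triangle.

We have shown that $f$ maps every triangle to a triangle. For $z\in Z$, the pairs $f(\{z,z'\})$ are therefore distinct and pairwise intersecting. There are at least four of them, so they have a unique common element $i(z)$. The three sides of a triangle have no common vertex, so $i(z)\ne i(z')$ for $z\ne z'$. Thus $f(\{z,z'\})=\{i(z),i(z')\}$, and $z\mapsto p_{i(z)}$ preserves distances. Any other such map induces the same $f$, and so coincides with this one.
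\end{proof}

Put $n:=d+3$ and $[n]:=\{1,\dots,n\}$. There is a Cantor set of algebraically independent real numbers \cite{My}. We embed $\Omega\times[n]\times\{1,\dots,d\}$ in a small rational multiple of it. This gives a continuous map
$$\phi:\Omega\times[n]\to B\bigl(0,\tfrac1{100d}\bigr)$$
such that the coordinates of all the vectors $\phi(\omega,i)$ are jointly algebraically independent.

A \emph{label} is a triple $\alpha=(g,\omega,i)$, where $g$ is an isometry of $\R^d$, $\omega\in\Omega$, and $i\in[n]$. Its \emph{position} is $\pi(\alpha):=g(\phi(\omega,i))$. Its \emph{shifts} are the labels
$$\alpha[v,j]:=(g(\,\cdot+v),\,\omega-v,\,j)\qquad(v\in F_0(\omega),\ j\in[n]).$$
Their positions $g(v+\phi(\omega-v,j))$ make up the \emph{model} $Y(\alpha)$, and the $n$ positions with a given $v$ form a \emph{cell}. We put $r_1:=d+1/(6d)$ and define the \emph{star}
$$Z(\alpha):=Y(\alpha)\cap B(\pi(\alpha),r_1).$$
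Since $\sqrt{d^2+1}\ge d+1/(3d)$, the star is the union of the cells with $|v|\le d$. We also set
\begin{equation}
u(\alpha):=\sum_{y\in Y(\alpha)\setminus\{\pi(\alpha)\}}\chi(|y-\pi(\alpha)|).
\end{equation}
The series converges uniformly, so $u$ is a bounded continuous function of $(\omega,i)$.

Fix a metric $\varrho_\Omega$ for the topology of $\Omega$, and give the labels the metric
$$\varrho(\alpha,\alpha'):=\max_{|z|\le1}|g(z)-g'(z)|+\varrho_\Omega(\omega,\omega')+|i-i'|.$$
Given $k$ and $R$, sufficiently close labels have the same sets $F_j\cap B(0,R)$ for $j\le k$. The maps $\pi$ and $\alpha\mapsto\alpha[v,j]$ are uniformly continuous. The labels with position in a given ball form a compact set.

Let $A$ be the set of distances $|\pi(\alpha[v,j])-\pi(\alpha)|$ with $|v|\le3d$ and $(v,j)\ne(0,i)$, over all labels $\alpha$. It is a compact subset of $(0,\infty)$, and it contains every distance at most $3d-1$ between two points of a model. Put $r_0:=\frac13\min A<1$. We claim the following.

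\begin{itemize}
\item[(R)] If a finite set $Z$ has at least $n$ points and all its distances lie in $A$, then for each $z\in Z$ there is exactly one label $\alpha$ with $\pi(\alpha)=z$ and $Z\subset Y(\alpha)$.
\end{itemize}

Indeed, choose one $\omega$ from each class of translates in $\Omega$, and let $P_\omega:=Y(\mathrm{id},\omega,1)$. The union $P$ of these sets has algebraically independent coordinates, and each element of $A$ is a distance within some $P_\omega$. By Lemma~\ref{rigid}, there is exactly one distance-preserving map $Z\to P$. Each pair in its image lies in a single $P_\omega$, and hence so does the whole image. The image affinely spans $\R^d$, so the map extends to a unique isometry $g^{-1}$. The required label is the shift of $(g,\omega,1)$ with position $z$. It is unique because every label is a shift of one that involves a chosen representative.

A \emph{labelled configuration} is a finite $r_0$-separated set $X$, whose points we call particles, together with labels $\alpha_x=(g_x,\omega_x,i_x)$ such that $\pi(\alpha_x)=x$. Put $Z_x:=X\cap B(x,r_1)$. The \emph{misfit} $m(x)$ is the Hausdorff distance, for the metric $\varrho$, between the sets
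$$\{\alpha_y\colon y\in Z_x\}\qquad\text{and}\qquad\{\alpha_x[v,j]\colon v\in F_0(\omega_x),\ |v|\le d,\ j\in[n]\}.$$
Given positive numbers $\eta_0>\eta_1>\cdots$, we call $x$ \emph{$k$-bad} if $m(x)>\eta_k$, and \emph{$k$-good} otherwise. Let $b_k$ be the number of $k$-bad particles, and set
$$b(X):=\sum_{k\ge0}2^{-k}b_k.$$
The next lemma is the central step. It bounds the actual attraction by the attraction that the labels predict, with an error controlled by the misfit alone.

\begin{lemma}\label{key}
The numbers $\eta_k$ and a constant $C_1$ can be chosen so that every labelled configuration satisfies
\begin{align}
|X\cap B(z,R)|^2&\le C_1R^{d+\eps}(1+b(X))\qquad(z\in\R^d,\ R\ge1),\label{key1}\\
E_\chi(X)&\le\sum_{x\in X}u(\alpha_x)+C_1b(X).\label{key2}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: following labels.}
Choose $\delta_k\in(0,r_0/2)$, decreasing to zero, such that
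\begin{equation}\label{modulus}
|\chi(r)-\chi(r')|\le\lambda^{-(k+1)p}\qquad(|r-r'|\le\delta_k).
\end{equation}
We then choose $\tau_0>\eta_0>\tau_1>\eta_1>\cdots$ in this order, each sufficiently small. Every comparison of labels at level $k$ below involves shifts whose number and size are bounded in terms of $k$. By uniform continuity, $\tau_k$ and $\eta_k$ are thus subject to finitely many smallness conditions. These depend on the numbers chosen earlier, but not on $X$.

We write $\alpha\approx_k\alpha'$ when $\varrho(\alpha,\alpha')$ is bounded by a quantity that is independent of $X$ and, for fixed $k$, tends to zero with $\eta_k$. If $\alpha_z\approx_k\alpha_x[v,j]$ and $|v|\le C\lambda^k$, then $\alpha_x\approx_k\alpha_z[-v,i_x]$. Since $X$ is separated, $x$ is then determined by $z$, $v$ and $i_x$. We use this observation in all the counts below.

We say that $(x,y)$ \emph{agrees at level $k$} if $\alpha_y$ is within $\tau_k$ of a shift of $\alpha_x$. Let $K$ be a connected subset of $F_0(\omega_x)\cap B(0,2\kappa\lambda^k)$ containing $0$. We say that $K$ is \emph{$k$-filled from $x$} if, for every $(v,j)\in K\times[n]$, there is a $k$-good particle at distance less than $r_0/2$ from $\pi(\alpha_x[v,j])$. This particle is unique, and we denote it by $x[v,j]$. We need two facts.

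\begin{itemize}
\item[(F1)] If $K$ is $k$-filled from $x$, then $\alpha_{x[v,j]}\approx_k\alpha_x[v,j]$ for all $(v,j)\in K\times[n]$. If it is not, then $\alpha_z\approx_k\alpha_x[v,j]$ for some $k$-bad $z$ and some $(v,j)\in K\times[n]$.
\item[(F2)] If $K$ and $K'$ are $k$-filled from $x$ and $y$, respectively, and $\dist(g_xK,g_yK')\le d$, then $(x,y)$ agrees at level $k$.
\end{itemize}

For (F1), explore $K\times[n]$ from $(0,i_x)$ by steps of length at most $d$, starting with the particle $x$. Suppose we have found a $k$-good particle whose label is close to $\alpha_x[v,j]$. The definition of the misfit then supplies a particle with label close to $\alpha_x[v',j']$ whenever $v'\in K$ and $|v'-v|\le d$. Either we meet a $k$-bad particle, and then $K$ is not $k$-filled, by separation, or we find all the particles $x[v,j]$.

For (F2), let $|g_x(v)-g_y(v')|\le d$ with $v\in K$ and $v'\in K'$. By (F1), the particles $x[v,1]$ and $y[v',1]$ are at distance less than $r_1$. The first is $k$-good, so the label of the second is within $\eta_k$ of a shift of the label of the first. Shifting back gives the assertion.

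\smallskip
\emph{Step 2: density.}
Call $x$ a \emph{$k$-anchor} if $i_x=1$, if $0\in F_k(\omega_x)+T_k$, and if $S_k$ is $k$-filled from $x$. The second condition ensures that $S_k\subset F_0(\omega_x)$.

If $x,y$ are $k$-anchors with $|x-y|\le\lambda^k$, then $(x,y)$ agrees at level $k$, by \eqref{cross} and (F2). Thus $\alpha_y$ is close to $\alpha_x[v,1]$ for some $v\in F_k(\omega_x)+T_k$ with $|v|\le2\lambda^k$. There are at most $Cw^{dk}$ such vectors $v$. Hence
\begin{equation}\label{pack}
|\{k\text{-anchors in }B(z,R)\}|\le C(R/\lambda^k)^dw^{dk}\qquad(R\ge\lambda^k).
\end{equation}

For each $x\in X$, fix points $f_k\in F_k(\omega_x)$ with $f_0=0$ and $f_k\in f_{k+1}+\lambda^kD$. The blocks $f_k+G_k$ increase with $k$ and contain $0$. Let $X_k$ be the set of those $x$ from which $f_k+G_k$ is $k$-filled. Then $X_{-1}:=X\supset X_0\supset X_1\supset\cdots$.

For $x\in X_k$, the particle $x^*:=x[f_k,1]$ is a $k$-anchor. The map $x\mapsto x^*$ is at most $n|D|^k$-to-one, since $-f_k\in G_k$. Together with \eqref{pack}, this gives the first of the estimates
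\begin{equation}\label{depth}
|X_k\cap B(z,R)|\le C(R/\lambda^k)^d\mu^k\quad(R\ge\lambda^k),\qquad|X\setminus X_k|\le C\mu^kb_k.
\end{equation}
The second follows from (F1) and from \eqref{growth}, applied to the label of the bad particle.

If $1+b(X)>R^d$, then \eqref{key1} follows from separation. Otherwise, let $k\ge0$ be the largest integer with $\lambda^{kd}\le R^d/(1+b(X))$. Since $b_k\le2^kb(X)$, the estimates \eqref{depth} give
$$|X\cap B(z,R)|\le C(2\mu)^k(1+b(X))\le CR^{(d+\eps)/2}(1+b(X))^{1/2}.$$
This proves \eqref{key1}.

\smallskip
\emph{Step 3: contacts.}
Let $\mathcal C_k$ be the set of ordered pairs of $k$-anchors at distance at most $\Lambda\lambda^k$ that do not agree at level $k$. We claim that
\begin{equation}\label{contacts}
|\mathcal C_k|\le Cw^{2dk}b(X).
\end{equation}

For each $k$-anchor $x$, fix a representation
\begin{equation}\label{parent}
0=f+\lambda^ka_x+t,\qquad f\in F_{k+1}(\omega_x),\quad a_x\in D,\quad t\in T_k.
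\end{equation}
The set $K_x:=\lambda^k(D-a_x)+S_k$ is connected, contains $0$, and lies in $F_0(\omega_x)\cap B(0,2\kappa\lambda^{k+1})$. Call $x$ \emph{complete} if $K_x$ is $(k+1)$-filled from $x$.

If $x$ is not complete, then (F1) gives a $(k+1)$-bad particle $z$ with $\alpha_z\approx_{k+1}\alpha_x[v,j]$, where $v=\lambda^k(a-a_x)+s$, $a\in D$ and $s\in S_k$. Then $-t-v\in F_k(\omega_z)$, so $z$ determines $s+t$ modulo $\lambda^k\Z^d$. By \eqref{thin}, each $z$ allows at most $|D|^2\theta^k$ values of $v$, and hence of $x$. In view of \eqref{pack}, at most
\begin{equation}\label{incomplete}
C(\theta w^d)^kb_{k+1}
\end{equation}
pairs in $\mathcal C_k$ have a member that is not complete.

For complete $x$ and $q\in Q$, put $x^q:=x[\lambda^k(q-a_x),1]$. This particle is a $(k+1)$-anchor, by (F1) and the relations
$$\lambda^k(q-a_x)=f+\lambda^kq+t\in F_{k+1}(\omega_x)+T_{k+1},\qquad\lambda^k(q-a_x)+S_{k+1}\subset K_x.$$
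Let $(x,y)\in\mathcal C_k$ have both members complete, and let $q,q'\in Q$. Then
$$|x^q-y^{q'}|\le\Lambda\lambda^k+2\kappa\lambda^{k+1}+1\le\Lambda\lambda^{k+1}.$$
If $(x^q,y^{q'})$ agreed at level $k+1$, then shifting back would show that $(x,y)$ agrees at level $k$. Therefore $(x^q,y^{q'})\in\mathcal C_{k+1}$.

We next show that the map $(x,y,q,q')\mapsto(x^q,y^{q'})$ is at most $\nu$-to-one. Fix a pair $(x',y')$ in its image. The vector $\lambda^kq+t$ is the only element of $T_{k+1}\cap(-F_{k+1}(\omega_{x'}))$, so $x'$ determines $q$. Likewise $y'$ determines $q'$. Define isometries
$$h(z):=\lambda^{-k}g_{x'}(\lambda^k(z-q)),\qquad h'(z):=\lambda^{-k}g_{y'}(\lambda^k(z-q')).$$
For any preimage $(x,y,q,q')$, fact (F1) gives
\begin{equation}\label{close}
|g_x(\lambda^k(a-a_x))-\lambda^kh(a)|\le\tfrac14,\qquad|g_y(\lambda^k(a-a_y))-\lambda^kh'(a)|\le\tfrac14\qquad(a\in D).
\end{equation}
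Suppose that $|h(a)-h'(a')|\le d-1$ for some $a,a'\in D$. By \eqref{close}, the sets $g_xK_x$ and $g_yK_y$ then contain copies of $S_k$ whose origins are at distance at most $d\lambda^k$. By \eqref{cross} and (F2), the pair $(x,y)$ agrees at level $k+1$, and hence at level $k$, a contradiction. Thus Lemma~\ref{digits}(e) applies to $h^{-1}h'$. Since \eqref{close} also gives $|h(a_x)-h'(a_y)|\le\Lambda+1$, there are at most $\nu$ possibilities for $(a_x,a_y)$. Each of them determines $(x,y)$, as required.

Together with \eqref{incomplete}, this shows that
$$|\mathcal C_k|\le\nu w^{-2d}|\mathcal C_{k+1}|+C(\theta w^d)^kb_{k+1}.$$
Put $c_k:=(\nu w^{-2d})^k|\mathcal C_k|$. Since $2\nu\theta\le w^d$, we obtain $c_k\le c_{k+1}+C2^{-k}b_{k+1}$. By \eqref{size}, there are no $k$-anchors once $\lambda^k>|X|$. Summation gives $c_k\le Cb(X)$, and \eqref{contacts} follows.

\smallskip
\emph{Step 4: attraction.}
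Let $n_k$ be the number of pairs $(x,y)\in X^2$ with
$$|x-y|\le\lambda^k,\qquad\dist(y,Y(\alpha_x))>\delta_k.$$
If both members of such a pair lie in $X_k$, then $(x^*,y^*)\in\mathcal C_k$. Indeed, $|x^*-y^*|\le(2\kappa+2)\lambda^k$, and agreement at level $k$ would place $y$ within $\delta_k$ of $Y(\alpha_x)$. For every other pair there is a $j$ with $0\le j\le k$ such that both members lie in $X_{j-1}$ and at least one is outside $X_j$. Using \eqref{contacts}, \eqref{depth}, separation (for $j=0$), and $\lambda^d\le\mu^2$, we find that
\begin{equation}\label{nk}
n_k\le C\mu^{2k}b(X)+C\sum_{j=0}^k\lambda^{(k-j)d}\mu^{2j}b_j\le C(2\mu^2)^kb(X)\le C\lambda^{k(d+\eps)}b(X).
\end{equation}

Now let $x\ne y$ be particles, and let $j\ge0$ be the least integer with $|x-y|\le\lambda^j$. Let $k\ge j$ be the least integer with $\dist(y,Y(\alpha_x))>\delta_k$, and put $k=\infty$ if there is none. If $k=j$, then $\chi(|x-y|)\le C\lambda^{-kp}$. If $k>j$, let $\hat y$ be the point of $Y(\alpha_x)$ nearest to $y$. By \eqref{modulus},
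$$\chi(|x-y|)\le\chi(|x-\hat y|)+\lambda^{-kp},$$
where the last term is zero for $k=\infty$. For fixed $x$, the points $\hat y$ are distinct from one another and from $x$, because $|y-\hat y|<r_0/2$. Consequently
$$E_\chi(X)\le\sum_{x\in X}u(\alpha_x)+C\sum_{k\ge0}\lambda^{-kp}n_k.$$
Since $d+\eps<p$, inequality \eqref{key2} follows from \eqref{nk}.
\end{proof}

With the numbers $\eta_k$ fixed, we now construct a finite-range potential that offsets the predicted attraction $u$ and penalizes the misfit.

\begin{lemma}\label{local}
There are a constant $H>0$ and a continuous function $U$ with compact support in $(0,\infty)$ such that
\begin{equation}\label{balance}
\sum_{y\in Y(\alpha)\setminus\{\pi(\alpha)\}}U(|y-\pi(\alpha)|)=u(\alpha)-H
\end{equation}
for every label $\alpha$, and such that every finite $r_0$-separated set $X$ has a labelling with
\begin{equation}\label{penalty}
E_U(X)\ge\sum_{x\in X}(u(\alpha_x)-H)+(C_1+1)b(X).
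\end{equation}
\end{lemma}

\begin{proof}
For $x\in X$, choose $\alpha_x$ among the labels with position $x$ so as to minimize the Hausdorff distance between $Z_x$ and $Z(\alpha_x)$. Call this distance $\beta(x)$. By separation, $|Z_x|\le M_0$ for a constant $M_0$.

We first show that $m(x)\to0$, uniformly in $X$ and $x$, as $\max_{y\in Z_x}\beta(y)\to0$. Consider a sequence of configurations along which this maximum tends to zero, translated so that $x=0$. After passing to a subsequence, the points of $Z_x$ and their labels converge. If $\alpha_x\to\alpha$, then $Z_x\to Z(\alpha)$. Let $\alpha'$ be the limiting label at a point $y=\pi(\alpha[v,j])$ of $Z(\alpha)$. The star $Z(\alpha')$ is the limit of the corresponding sets $Z_y$, so it contains the cell of $Y(\alpha)$ to which $y$ belongs. That cell has $n$ points, and (R) gives $\alpha'=\alpha[v,j]$. Hence $m(x)\to0$.

The contribution of $x$ to $b(X)$ is at most $2$ and tends to zero with $m(x)$. Each particle belongs to at most $M_0$ of the sets $Z_x$. It follows that there is a bounded nondecreasing function $\psi\ge0$, independent of $X$ and with $\psi(t)\to0$ as $t\to0^+$, such that
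\begin{equation}\label{psi}
(C_1+1)b(X)\le\sum_{x\in X}\psi(\beta(x)).
\end{equation}
Put $J_0:=\sup u+\sup\psi$.

We define a function $J$ on the compact set $A\cap(0,r_1)$. On distances between different cells we put $J:=J_0$. For $\omega\in\Omega$, let $\deg\omega$ be the number of $v\in F_0(\omega)$ with $0<|v|\le d$, and let $s_i:=H-u(\omega,i)-nJ_0\deg\omega$. On distances within a cell we put
\begin{equation}\label{J}
J(|\phi(\omega,i)-\phi(\omega,j)|):=\frac{s_i+s_j}{n-2}-\frac{s_1+\dots+s_n}{(n-1)(n-2)}.
\end{equation}
Such a distance is less than $1/2$, unlike the distances between different cells. It is also a continuous injective function of $(\omega,\{i,j\})$, which ranges over a compact set. So $J$ is well defined and continuous. The sum of \eqref{J} over $j\ne i$ equals $s_i$, and therefore
\begin{equation}\label{row}
\sum_{y\in Z(\alpha)\setminus\{\pi(\alpha)\}}J(|y-\pi(\alpha)|)=H-u(\alpha).
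\end{equation}
As $H\to\infty$, the values \eqref{J} are $H/(d+2)+O(1)$. We fix $H$ so large that
$$\min J\ge J_0,\qquad(d+1)\max J\le H-J_0.$$
We then extend $J$ to a continuous function on $(0,\infty)$ with support in $[r_0,r_1]$.

For $x\in X$, let $\sigma(x)$ be the maximum of $\dist(|y-y'|,A)$ over distinct $y,y'\in Z_x$, with $\sigma(x):=0$ if $Z_x=\{x\}$. Put
$$h(x):=\sum_{y\in Z_x\setminus\{x\}}J(|x-y|),\qquad\Xi(x):=h(x)+u(\alpha_x)+\psi(\beta(x))-H.$$
The quantity $\Xi(x)$ is uniformly bounded. We claim that $\limsup\Xi(x)\le0$ along any sequence of configurations with $\sigma(x)\to0$. We may assume that $x=0$, that the labels $\alpha_x$ converge, and that $Z_x$ converges to a set $Z$. All distances in $Z$ lie in $A$.

If $|Z|\le d+2$, then $\lim h(x)\le H-J_0$. Otherwise (R) gives a label $\alpha$ with position $0$ such that $Z\subset Z(\alpha)$. If this inclusion is strict, then \eqref{row} again gives $\lim h(x)\le H-J_0$. In both cases the claim follows from the definition of $J_0$. Finally, suppose that $Z=Z(\alpha)$. Then $\beta(x)\to0$, and $\alpha_x\to\alpha$ by the uniqueness in (R). So $\Xi(x)\to0$ by \eqref{row}, and the claim is proved.

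Consequently there is a continuous function $\psi_1\ge0$ with $\psi_1(0)=0$, independent of $X$, such that $\Xi(x)\le\psi_1(\sigma(x))$. Let $\zeta\ge0$ be continuous, equal to $1$ on $[r_0,2r_1]$, and compactly supported in $(0,3d-1)$. Define
$$\Pi(r):=M_0\,\zeta(r)\,\psi_1(\dist(r,A)),\qquad U:=\Pi-J.$$
The function $\Pi$ vanishes at every distance that occurs in a model, so \eqref{balance} follows from \eqref{row}. Each pair of particles lies in at most $M_0$ of the sets $Z_x$, so $E_\Pi(X)\ge\sum_x\Xi(x)$. Subtracting $E_J(X)=\sum_xh(x)$ and using \eqref{psi}, we obtain \eqref{penalty}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{energy}]
We have $|U(r)-\chi(r)|\le C(1+r)^{-p}$. By comparison with an integral, there is a constant $C_2$ such that
\begin{equation}\label{sum}
\sum_{y\in X\setminus\{x\}}\bigl|(U-\chi)(|x-y|)\bigr|\le C_2\delta^{-d}
\end{equation}
whenever $X$ is $\delta$-separated, $\delta\le1$ and $x\in X$. Let $\zeta_0\ge0$ be continuous, equal to $1$ on $(0,r_0]$ and to $0$ on $[2r_0,\infty)$. Define
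\begin{equation}
V(r):=U(r)-\chi(r)+\zeta_0(r)\max\{W(r),(C_2+1)r^{-d}\}.
\end{equation}
By \eqref{LJ}, the continuous function $V$ equals $W$ for all small and all large $r$. In particular, it is of Lennard-Jones type. Write $\Sigma(X):=E_V(X)+H|X|$.

If $X$ is $r_0$-separated, then \eqref{penalty} and \eqref{key2} give $\Sigma(X)\ge b(X)$. With $C_3:=\max\{C_1,3^d\}$, it follows from \eqref{key1} that
\begin{equation}\label{lower}
\Sigma(X)\ge0,\qquad|X\cap B(z,R)|^2\le C_3R^{d+\eps}(1+\Sigma(X))\quad(R\ge1).
\end{equation}

For general $X$ we use the closest-pair argument (cf.\ \cite{X,B}). Suppose that the least distance $\delta$ in $X$ is less than $r_0$, and that it is attained at $x$. By \eqref{sum},
\begin{equation}\label{remove}
E_V(X)\ge E_V(X\setminus\{x\})+2\delta^{-d}.
\end{equation}
Removing $x$ lowers $|X\cap B(z,R)|^2$ by at most $2|X\cap B(z,R)|\le2(3R/\delta)^d$. Hence \eqref{lower} holds for all finite sets, by induction on $|X|$. Since $\E_V(N)\le\E_V(N-1)$, inequality \eqref{remove} also shows that ground states are $r_0$-separated.

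We turn to the upper bound. Let $\omega\in\Omega$ be given by $F_i=\lambda^i\bigcup_jG_j$, and let $Y_k$ be the union of the cells of $Y(\mathrm{id},\omega,1)$ with $v\in G_k$. Models are $3r_0$-separated, so \eqref{balance} shows that the interaction of each point of a model with all the others is exactly $-H$. Therefore
\begin{equation}\label{boundary}
\Sigma(Y_k)\le C\sum_{v\in G_k}\sum_{v'\in F_0\setminus G_k}|v-v'|^{-p}\le C\sum_{j\ge0}\lambda^{-jp}m_j,
\end{equation}
where $m_j$ is the number of these pairs $(v,v')$ with $|v-v'|\le\lambda^j$. For $j\ge k$, estimate \eqref{growth} gives $m_j\le C\mu^{2j}$.

Let $j<k$. For a pair counted by $m_j$, choose points $f_i,f_i'\in F_i$, $0\le i\le k$, such that
$$f_0=v,\quad f_0'=v',\quad f_k=0,\quad f_i\in f_{i+1}+\lambda^iD,\quad f_i'\in f_{i+1}'+\lambda^iD.$$
We have $f_i\ne f_i'$ for all $i$, since otherwise $v'\in f_i+G_i\subset G_k$. For $i\ge j$ we also have $|f_i-f_i'|\le(2\kappa+1)\lambda^i\le\Lambda\lambda^i$. So there are at most $C$ choices for $f_k'$. Given $(f_{i+1},f_{i+1}')$ with $i\ge j$, Lemma~\ref{digits}(d) leaves at most $\lambda^\eps$ choices for $(f_i,f_i')$. Given $(f_j,f_j')$, there are at most $|D|^{2j}$ choices for $(v,v')$.

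Thus $m_j\le C\lambda^{\eps k}\mu^{2j}$ for all $j\ge0$. As $\mu^2<\lambda^p$, we conclude from \eqref{boundary} that
$$\Sigma(Y_k)\le C\lambda^{\eps k}.$$

We have $|Y_0|=n$ and $\lambda^k\le|Y_k|\le|Y_{k+1}|\le|D|\,|Y_k|$. Subtracting greedily, we can write any $N$ as a sum of numbers $|Y_k|$, each used at most $|D|$ times, and a remainder less than $n$. By subadditivity and \eqref{lower},
$$0\le\E_V(N)+HN\le nH+C\sum_{k:\,\lambda^k\le N}\lambda^{\eps k}\le CN^\eps.$$
Since $\eps<1$, this shows that $e_V=-H$. We have proved \eqref{surface}, and \eqref{lower} becomes \eqref{sparse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\eps'\in(0,\eps)$ so small that $(2-\eps')/(d+\eps')\ge2/d-\eps$, and apply Theorem~\ref{energy} with $\eps'$. Every ground state then satisfies
$$|X_N^*\cap B(z,R)|^2\le CR^{d+\eps'}N^{\eps'}\qquad(z\in\R^d,\ R\ge1).$$
Taking $z\in X_N^*$ and $R=\max\{1,\diam X_N^*\}$, and recalling that $\diam X_N^*\ge r_0$, we obtain \eqref{diam}. Taking $R=LN^{1/d}$, we obtain \eqref{vanish}.
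\end{proof}

\begin{proof}[Proof of Corollary~\ref{nocrystal}]
Put $\gamma:=\frac18\min\{1,p-d\}$ and suppose that $\eps\le2\gamma$. Let $X$ be a ground state and $X':=X\cap B(z,R)$. Since $X$ is $r_0$-separated,
\begin{equation}\label{interaction}
\sum_{x\in X'}\sum_{y\in X\setminus X'}|V(|x-y|)|\le C\sum_{x\in X'}(1+R-|x-z|)^{d-p}\le CR^{d-4\gamma}.
\end{equation}
By subadditivity, $E_V(X)\le\E_V(|X'|)+E_V(X\setminus X')$. Together with \eqref{surface}, \eqref{interaction} and $|X'|\le CR^d$, this yields
\begin{equation}\label{part}
E_V(X')-e_V|X'|\le CR^{d-4\gamma}.
\end{equation}
Applying \eqref{sparse} to $X'$ gives $|X'|^2\le CR^{2d-2\gamma}$, which is \eqref{zero}.

Now let $X$ be a periodic set. It also satisfies \eqref{interaction}, and its energy per particle is at least $e_V$. If equality held, then $X':=X\cap B(0,R)$ would satisfy \eqref{part}, and hence $|X'|\le CR^{d-\gamma}$. This is impossible for large $R$, since $X$ has positive density.
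\end{proof}

\end{document}
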